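\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\lam{\lambda}
\def\om{\omega}
\def\res{{\upharpoonright}}
\def\su{\subseteq}
\def\sm{\setminus}
\def\sd{\mathbin{\triangle}}
\def\cat{{}^\frown}
\def\st{\;:\;}
\def\pow{{\mathcal P}}
\def\ideal{{\mathcal I}}
\def\reals{{\mathbb R}}
\def\lus{{\rm Lus}}
\def\bd{{\rm bd}}
\newcommand{\bsi}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bpi}[1]{{\bf\Pi}^0_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Lebesgue measure and Lusin's restricted continuum problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

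\begin{center}
Abstract
\end{center}

\begin{quote}
Lusin's restricted continuum problem asks for an $\om_1$-sequence of
distinct Borel sets of bounded rank, obtained without the axiom of choice.
From an inaccessible cardinal we construct a model of ZF+DC in which every
set of reals is Lebesgue measurable and has the perfect set property, while
$\om^\om$ is the union of a strictly increasing $\om_1$-sequence of
$\sigma$-compact sets. So Shelah's theorem, that $\om_1$ distinct reals
yield a nonmeasurable set, does not extend to $F_\sigma$ sets. We also show
that under ZF+DC the least rank at which Lusin's problem has a solution can
be any nonzero countable ordinal.
\end{quote}

Lebesgue split the real line into $\om_1$ nonempty Borel sets without using
the axiom of choice. The ranks of his sets are unbounded. Lusin's restricted
continuum problem asks whether $\om_1$ distinct Borel sets of bounded rank
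can be produced in the same way. For its history see Stern \cite{stern} and
Kanovei \cite{kanovei}.

\bigskip\noindent
Our base theory is ZF+DC. We use the following abbreviations, where
$1\leq\xi<\om_1$.

\begin{enumerate}
\item $\lus(\xi)$: there is an $\om_1$-sequence of distinct $\bsi{\xi}$
subsets of $2^\om$.
\item LM: every set of reals is Lebesgue measurable.
\item PSP: every uncountable set of reals has a perfect subset.
\end{enumerate}

\noindent Open sets have canonical codes, so $\lus(1)$ holds exactly when
there is an $\om_1$-sequence of distinct reals. The statements $\lus(\xi)$
get weaker as $\xi$ grows.

Harrington \cite{harrington} showed that the axiom of determinacy refutes
every $\lus(\xi)$. Stern \cite{stern} showed that they all fail in the model
of Solovay \cite{solovay}. In both situations LM and PSP hold, and for
$\xi=1$ either property is enough. For PSP this is classical. For LM it is
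the theorem of Shelah \cite{shelah84} that an $\om_1$-sequence of distinct
reals yields a nonmeasurable set (see also Raisonnier \cite{raisonnier}).
These results leave open whether the theorems of Harrington and Stern are
themselves consequences of regularity.\footnote{The wording of Question
\ref{mainq} is ours. We know of no earlier answer for any $\xi\geq 2$.}

\begin{question}\label{mainq}
Does LM refute $\lus(\xi)$ for every $\xi<\om_1$? Does LM+PSP?
\end{question}

The answer is no, already for $\xi=2$.

\begin{theorem}\label{measure}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC+LM+PSP is
consistent with the statement that $\om^\om$ is the union of a strictly
increasing $\om_1$-sequence of $\sigma$-compact sets. In particular it is
consistent with $\lus(2)$.
\end{theorem}

The last sentence follows by embedding $\om^\om$ in $2^\om$. Our second
result, Theorem \ref{rank}, is that no two of the statements $\lus(\xi)$ are
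equivalent.

All our models are inner models of a Levy collapse extension. Let the ground
model $V$ be $L[z]$ for a real $z$, and let $\ka$ be inaccessible in $V$.
Alephs are always computed in $V$, where GCH holds. Put
$\lam_\al=\aleph_{\al+2}$. For $\be\leq\ga\leq\ka$ let $P_{\be\ga}$ be the
finite support product of the trees $\lam_\al^{<\om}$ for $\be\leq\al<\ga$.
We identify a generic filter with the corresponding sequence
$g=(g_\al\in\lam_\al^\om\st\be\leq\al<\ga)$, and we write $g\res\al$ for the
part of $g$ with indices below $\al$. Fix $G$ which is $P_{0\ka}$-generic
over $V$ and put
$$M_\ga=V[G\res\ga],\qquad N=V[G].$$
We work in $N$ unless we say otherwise. The following facts are standard, see
Solovay \cite{solovay} and Jech \cite{jech} Chapter 26.

\begin{enumerate}
\item[(F1)] $\ka=\om_1^N$, and every countable sequence of ordinals lies in
some $M_\ga$ with $\ga<\ka$. If $\de\leq\ga<\ka$ and $Q$ has size at most
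$\aleph_{\ga+1}$ in $M_\de$, then $\pow(Q)\cap M_\de$ has size at most
$\lam_\ga$ in $M_\de$, and so is countable in $M_{\ga+1}$. (Count names, using
$|P_{0\ga}|\leq\aleph_{\ga+1}$.)
\item[(F2)] A subset of $M_\ga$ which is definable in $N$ from parameters in
$M_\ga$ belongs to $M_\ga$.
\item[(F3)] Let $\be\leq\ga<\ka$, and let $M'\su M_{\ga+1}$ be a generic
extension of $V$ in which $\lam_\ga$ is uncountable. Then $M_{\ga+1}$ is a
$P_{\be,\ga+1}$-generic extension of $M'$.\footnote{Below a suitable
condition the quotient forcing makes $\lam_\ga$ countable and has size
$|\lam_\ga|$. The same is true of $P_{\be,\ga+1}$, and any two such posets
have isomorphic completions.}
\item[(F4)] Let $A\in N$ be a set of pairs, each consisting of an ordinal
below $\ka$ and a real. Then $L(\reals,A)$ is a model of ZF+DC with the same
reals and the same $\om_1$ as $N$. Each of its members is definable in $N$
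from $A$, a real, and an ordinal.
\end{enumerate}

Here is the model for Theorem \ref{measure}. Let $\bd(Y)$ be the set of
$f\in\om^\om$ such that $f\leq h$ everywhere for some $h\in Y\cap\om^\om$.
For limit ordinals $\ga<\ka$ put
$$K_\ga=\bd\Big(\bigcup_{\be<\ga}M_\be\Big).$$
Let $A=\{(\ga,f)\st f\in K_\ga\}$ and $W=L(\reals,A)$. By (F1) each $K_\ga$ is
$\sigma$-compact and their union is $\om^\om$. They increase strictly,
because $M_{\ga+1}$ has a real which eventually dominates all the reals of
$M_\ga$. It remains to prove LM and PSP in $W$, and for this we need three
lemmas.

Let $\de<\ka$ and let $M'\su N$ be a generic extension of $M_\de$. In $M'$
let $\dot A$ be the natural $P_{\de\ka}$-name such that $\dot A^g$ is the set
of pairs $(\ga,f)\in M'[g]$ with $\ga<\ka$ a limit ordinal and
$$f\in\bd\Big(\bigcup_{\be<\ga}M_\be\Big)\mbox{ if }\ga\leq\de,\qquad
f\in\bd\Big(\bigcup_{\de\leq\be<\ga}M'[g\res\be]\Big)\mbox{ if }\ga>\de.$$
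This definition is the same for every $M'$. Its parameters, $P_{\de\ka}$ and
$(\om^\om\cap M_\be\st\be<\de)$, lie in $M_\de$. Call $g$ {\em correct over}
$M'$ if it is $P_{\de\ka}$-generic over $M'$, $M'[g]=N$, and $\dot A^g=A$.
For example, the part of $G$ from $\de$ on is correct over $M_\de$.

\begin{lemma}\label{homog}
Suppose some $g$ is correct over $M'$, and let $u\in M'$. Then
$N\models\varphi(u,A)$ iff the empty condition of $P_{\de\ka}$ forces
$\varphi(u,\dot A)$ over $M'$.
\end{lemma}
\proof
Changing finitely many of the values $g_\al(n)$ preserves genericity and
does not change any of the models $M'[g\res\be]$. So it preserves
correctness. Hence every condition is extended by a correct $g$, and no
condition can force a statement about $u$ and $\dot A$ which is false of $u$
and $A$ in $N$.
\qed

The next lemma lets us meet dense sets while staying above a function from
outside the model. It is a variant of a familiar property of Hechler forcing,
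usually proved by the rank analysis of Baumgartner and Dordal \cite{bd}.

\begin{lemma}\label{fast}
Let $M'\su N$ be an inner model of ZFC, let $(f_\nu\st\nu<\lam)\in M'$ list
$\om^\om\cap M'$, and let $D\in M'$ be dense in $\lam^{<\om}$. Then for every
$s\in\lam^{<\om}$ and every $d\in\om^\om\cap N$ there is $t\supseteq s$ in
$D$ such that
\begin{equation}\label{above}
\max_{i\leq n}f_{t(i)}(n)\geq d(n)\quad\mbox{ whenever }|s|\leq n<|t|.
\end{equation}
\end{lemma}
\proof
Let $T$ be the set of $v\in\om^{<\om}$ for which no $t\supseteq s$ in $D$
with $|t|\leq|v|$ satisfies (\ref{above}) with $v$ in place of $d$. Then $T$
is a tree and $T\in M'$. No $f_\nu$ is a branch of $T$, since any $t\in D$
extending $s\cat\nu$ shows that $f_\nu\res|t|\notin T$. So $T$ is
well-founded in $M'$, and therefore in $N$. In particular $d$ is not a branch
of $T$.
\qed

The main lemma rebuilds the sets $K_\ga$ over each member of a compact
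family of generic extensions. A closed set $F\su 2^\om$ is coded by its tree.
A continuous map from $F$ into a product of discrete spaces is coded by
giving, for each coordinate, a function on some $2^n$ which computes that
coordinate. We identify $\pow(Q)$ with $2^Q$.

\begin{lemma}\label{compact}
Let $\de\leq\eta<\ka$ and $M=M_\de$. Let $Q\in M$ be a poset of size at most
$\aleph_{\eta+1}$ in $M$. Suppose that $F\su 2^\om$ is closed and nonempty,
that $r\mapsto H_r$ is a continuous map from $F$ into $\pow(Q)$, that both
are coded in $M_{\eta+1}$, and that each $H_r$ is a $Q$-generic filter over
$M$. Then for every $r\in F$ there is $g$, $P_{\eta\ka}$-generic over
$M[H_r]$, such that $M[H_r][g]=N$ and
$$K_\ga=\bd\Big(\bigcup_{\eta\leq\be<\ga}M[H_r][g\res\be]\Big)$$
for every limit ordinal $\ga$ with $\eta<\ga<\ka$.
\end{lemma}
\proof
We construct initial parts of $g$ for all $r$ at once, continuously in $r$.
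Lemma \ref{fast} will make them grow fast enough, and compactness will keep
them from growing too fast.

For $\eta\leq\ga<\ka$ put $Q_\ga=Q\times P_{\eta\ga}$. By (F1) the subsets of
$Q_\ga$ in $M$ form a countable set in $M_{\ga+1}$. A {\em $\ga$-family} is a
continuous map
$$e:F\to\prod_{\eta\leq\al<\ga}\lam_\al^\om$$
with the following properties.
\begin{enumerate}
\item[(a)] For each $r\in F$ the pair $(H_r,e(r))$ is $Q_\ga$-generic over
$M$.
\item[(b)] For $\eta\leq\be\leq\ga$ the map $r\mapsto e(r)\res\be$ is coded in
$M_{\be+1}$.
\item[(c)] For $\eta\leq\be<\ga$ and $r\in F$, some real in
$M[H_r][e(r)\res(\be+1)]$ eventually dominates every real in $M_\be$.
\end{enumerate}
If $\dot f\in M$ is a $Q_\ga$-name for an element of $\om^\om$, then the value
of $\dot f(n)$ under $(H_r,e(r))$ is a locally constant function of $r$. This
is because it is decided by one condition, and that condition stays in the
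filter for all nearby $r$.

A {\em $\ga$-pattern} is a locally constant map $p:F\to P_{\eta\ga}$. It takes
only finitely many values. Say that $e$ {\em follows} $p$ if $e(r)$ extends
$p(r)$ for all $r\in F$.

\medskip\noindent
Claim. Let $\eta\leq\be\leq\ga<\ka$, let $p$ be a $\ga$-pattern, and let $e$
be a $\be$-family which follows $p\res\be$. Then $e$ extends to a
$\ga$-family which follows $p$.

\medskip
The proof is by induction on $\ga$. There is nothing to do when $\be=\ga$.

Consider the step from $\ga$ to $\ga+1$. By induction we may assume that $e$
is a $\ga$-family. Write $\lam=\lam_\ga$. In $M$ list the nice $Q_\ga$-names
for elements of $\om^\om$ as $(\dot f_\nu\st\nu<\lam)$, and let $f^r_\nu$ be
the value of $\dot f_\nu$ under $(H_r,e(r))$. Fix $d\in M_{\ga+1}$ which
eventually dominates the reals of $M_\ga$. In $M_{\ga+2}$ list as
$(D_k\st k<\om)$ the dense open subsets of $Q_\ga\times\lam^{<\om}$ which lie
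in $M$.

Put $s_0(r)=p(r)(\ga)$. We choose locally constant maps
$s_k:F\to\lam^{<\om}$ so that for every $r\in F$, with $s=s_k(r)$ and
$t=s_{k+1}(r)$:
\begin{enumerate}
\item[(i)] $t\supseteq s$, and (\ref{above}) holds for $d$ and the list
$(f^r_\nu\st\nu<\lam)$;
\item[(ii)] $(q,t)\in D_k$ for some $q$ in the filter given by $(H_r,e(r))$.
\end{enumerate}
Suppose $s_k$ is given. For a single $r$, the $t$ which satisfy (ii) form a
dense set in $M[H_r][e(r)]$. So Lemma \ref{fast} gives a $t$ satisfying both
(i) and (ii). The same $t$ works on a neighborhood of $r$. By compactness
finitely many clopen neighborhoods of this kind partition $F$, and this gives
$s_{k+1}$. The maps $s_k$ have finite codes, and by (F2) the relation between
$k$, $s_k$, and $s_{k+1}$ just described belongs to $M_{\ga+2}$. So the
whole sequence may be chosen in $M_{\ga+2}$.

Extend $e(r)$ by the new coordinate $h_r=\bigcup_k s_k(r)$. By (ii) it is
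infinite and (a) holds. It depends continuously on $r$, and (b) holds. By (i)
the function
$$n\mapsto\max_{i\leq n}f^r_{h_r(i)}(n)$$
is at least $d(n)$ for all $n\geq|s_0(r)|$, which gives (c).

Now let $\ga>\be$ be a limit ordinal. In $M_{\ga+1}$ fix a sequence
$(\ga_k\st k<\om)$ cofinal in $\ga$, and list as $(D_k\st k<\om)$ the dense
open subsets of $Q_\ga$ which lie in $M$. Starting from $\be_0=\be$, $p_0=p$,
and $e_0=e$, we choose ordinals $\be_k<\ga$, $\ga$-patterns $p_k$, and
$\be_k$-families $e_k$ following $p_k\res\be_k$.

Suppose these are given and let $r\in F$. Since $(H_r,e_k(r))$ is generic,
there is $(q,p')\in D_k$ such that $q\in H_r$, $p'\leq p_k(r)$, and $e_k(r)$
extends $p'\res\be_k$. The same pair works on a neighborhood of $r$. By
compactness there is a $\ga$-pattern $p_{k+1}$ such that $p_{k+1}(r)$ serves
as $p'$ for every $r$. Choose $\be_{k+1}<\ga$ above $\be_k$, $\ga_k$, and the
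supports of all the values of $p_{k+1}$. By induction extend $e_k$ to a
$\be_{k+1}$-family $e_{k+1}$ which follows $p_{k+1}$.

By (b), all families of length less than $\ga$ have codes in $M_{\ga+1}$. By
(F2), the set of these codes and the relation describing one step of the
construction belong to $M_{\ga+1}$. So the construction may be carried out in
$M_{\ga+1}$. The map $r\mapsto\bigcup_k e_k(r)$ then satisfies (b) and (c).
It follows every $p_k$, so it satisfies (a). This proves the Claim.

\medskip
Now fix $r\in F$. Choose $\ga>\eta$ with $r\in M_{\ga+1}$. Applying the Claim
to the trivial $\eta$-family gives a $\ga$-family $e$. By (b) we have
$M[H_r][e(r)]\su M_{\ga+1}$. This model is obtained from $V$ by two forcings
of size at most $\aleph_{\ga+1}$, so $\lam_\ga$ is uncountable in it. By (F3)
there is $h$, $\lam_\ga^{<\om}$-generic over it, with
$$M[H_r][e(r)][h]=M_{\ga+1}.$$
Let $g$ agree with $e(r)$ below $\ga$, with $h$ at $\ga$, and with $G$ above
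$\ga$. Then $g$ is $P_{\eta\ka}$-generic over $M[H_r]$. Put
$M'_\be=M[H_r][g\res\be]$. We have $M'_\be=M_\be$ for $\ga<\be\leq\ka$, and in
particular $M[H_r][g]=N$. It is now enough to show that
\begin{equation}\label{zigzag}
\bd(M_\be)\su\bd(M'_{\be+1})\quad\mbox{ and }\quad
\bd(M'_\be)\su\bd(M_{\be+1})
\end{equation}
for $\eta\leq\be<\ka$. Both inclusions are clear for $\be\geq\ga$, so let
$\be<\ga$. The first is then given by (c). For the second, let
$f\in\om^\om\cap M'_\be$ have the $Q_\be$-name $\dot f\in M$. For $r'\in F$ let
$f^{r'}$ be the value of $\dot f$ under $(H_{r'},e(r')\res\be)$. Since $F$ is
compact,
$$b(n)=\max_{r'\in F}f^{r'}(n)$$
is finite for each $n$. By (b) and (F2) we have $b\in M_{\be+1}$, and
$f=f^r\leq b$. This proves (\ref{zigzag}).
\qed

We can now finish the proof of Theorem \ref{measure}. Let $X\su 2^\om$ be in
$W$. By (F4) there are a limit ordinal $\de_0<\ka$ and $u\in M_{\de_0}$ with
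$$X=\{x\in 2^\om\st N\models\varphi(x,u,A)\}.$$
Measurability and the perfect set property are witnessed by reals, so it is
enough to verify them in $N$.

\medskip
{\em Measurability.} Let $\de=\eta=\de_0$ and $M=M_\de$. Let $Q$ be random
forcing in $M$, that is, the trees $q\su 2^{<\om}$ in $M$ such that $[q]$ has
positive measure. Since $\de$ is a limit ordinal, $|P_{0\de}|=\aleph_\de$, and
so $Q$ has size at most $\aleph_{\de+1}$ in $M$. If $r$ is random over $M$,
then $H_r=\{q\in Q\st r\in[q]\}$ is generic and $M[H_r]=M[r]$. As in Solovay
\cite{solovay}, there is a Borel set $B$ coded in $M$ such that for every $r$
random over $M$,
$$r\in B\quad\mbox{ iff }\quad
M[r]\models\mbox{``the empty condition of $P_{\de\ka}$ forces
$\varphi(r,u,\dot A)$''.}$$

Let $0<\varepsilon<1$ be rational. In $M_{\de+1}$ the reals of $M$ form a
countable set. So in that model the reals random over $M$ form a Borel set of
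measure one, and $r\mapsto H_r$ is a Borel map into the Cantor space $2^Q$. By
Lusin's theorem there is in $M_{\de+1}$ a closed set $F$ of measure greater
than $1-\varepsilon$, consisting of reals random over $M$, on which this map
is continuous. These properties amount to countably many inclusions between
Borel sets with given codes, so they remain true in $N$.

By Lemma \ref{compact}, for every $r\in F$ some $g$ is correct over $M[r]$. By
Lemma \ref{homog} it follows that $X\cap F=B\cap F$. Since $\varepsilon$ was
arbitrary, $X\sd B$ is null.

\medskip
{\em The perfect set property.} Suppose $X$ is uncountable. Pick
$y\in X\sm M_{\de_0}$ and let $\eta$ be least with $y\in M_\eta$. If $\eta$ is
a successor, let $\de$ be its predecessor and put $\be_k=\de$ for all $k<\om$.
If $\eta$ is a limit, let $\de=\de_0$ and let $(\be_k\st k<\om)\in M_{\eta+1}$
be increasing and cofinal in $\eta$, with $\be_0=\de$. Put $M=M_\de$ and
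$Q=P_{\de\eta}$.

Let $\dot y\in M$ be a $Q$-name for $y$. Take a condition $p\in P_{\de\ka}$,
extended by $G$, which forces $\varphi(\dot y,u,\dot A)$. We may assume that
$p\res\eta$ forces $\dot y$ to be an element of $2^\om$ which is not added by
$P_{\de\be}$ for any $\be\in[\de,\eta)$. If $g$ is correct over $M$ and extends
$p\res\eta$, then $\dot y^{g\res\eta}\in X$. Indeed, a finite change at
coordinates $\geq\eta$ makes $g$ extend $p$ and keeps it correct.

Work in $M_{\eta+1}$, and list as $(D_k\st k<\om)$ the dense open subsets of
$Q$ which lie in $M$. We choose $p_s\in Q$ for $s\in 2^{<\om}$, starting with
$p_\emptyset=p\res\eta$, so that for $s\in 2^k$:
\begin{enumerate}
\item $p_{s\cat 0}$ and $p_{s\cat 1}$ extend $p_s$ and lie in $D_k$;
\item they force different values for $\dot y(n)$, for some $n$;
\item at coordinates below $\be_k$, every value which they add to $p_s$
agrees with $G$.
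\end{enumerate}
To do this let $g^*$ be the part of $G$ on $[\de,\be_k)$, overwritten by
$p_s\res\be_k$. It is generic over $M$. Over $M[g^*]$ the rest of $p_s$ forces
$\dot y\notin M[g^*]$, so it has two extensions which force different values
for some $\dot y(n)$. Extending these further and adjoining large enough
finite parts of $g^*$, we get conditions satisfying 1--3.

Back in $N$, put $g_r=\bigcup_k p_{r\res k}$ for $r\in 2^\om$. It is
$Q$-generic over $M$. Its filter $H_r$ is a continuous function of $r$, coded
in $M_{\eta+1}$, and $r\mapsto\dot y^{g_r}$ is continuous and one-to-one. By
3, $g_r$ differs from $G$ in only finitely many values on each $[\de,\be_k)$.
Hence
$$M[g_r\res\be]=M_\be\quad\mbox{ for }\de\leq\be<\eta.$$
Let $g$ be given by Lemma \ref{compact} for $F=2^\om$ and $r$. Then
$g_r\cat g$ is correct over $M$. For limit ordinals in $(\de,\eta]$ this
follows from the displayed equation, and above $\eta$ it follows from the
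lemma. So $\dot y^{g_r}\in X$ for every $r$, and $X$ has a perfect subset.
\qed

\begin{remark}
The class $F_\sigma$ in Theorem \ref{measure} cannot be lowered to
${\bf\Delta}^0_2$, because Hausdorff's resolution gives such sets canonical
codes. Given a ${\bf\Delta}^0_2$ set $C$, let $F_0=2^\om$, let
$F_{\nu+1}=\overline{F_\nu\cap C}\cap\overline{F_\nu\sm C}$, and take
intersections at limits. By Baire's theorem some $F_\nu$ is empty. Let
$\mu(s)$ be the least $\nu$ with $[s]\cap F_\nu\su C$, and let $\mu'(s)$ be the
least $\nu$ with $[s]\cap F_\nu\cap C=\emptyset$. Then $x\in C$ iff
$\exists n\,\forall m\;\mu(x\res n)<\mu'(x\res m)$. So $C$ is determined by the
real $\{(s,t)\st\mu(s)<\mu'(t)\}$, and Shelah's theorem applies.
\end{remark}

\begin{remark}
The sets $K_\om$ and $K_{\ga+\om}\sm K_\ga$, for limit $\ga$, partition
$\om^\om$. So in $W$ the line is split into $\om_1$ nonempty meager sets, each
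a difference of two $F_\sigma$ sets. On the other hand, LM and Fubini's
theorem imply that every well-ordered union of null sets is null. In ZFC
additivity of measure implies additivity of category (Bartoszy\'nski
\cite{barto}, Raisonnier and Stern \cite{rs}), and $W$ shows that this fails
in ZF+DC. By the Kuratowski--Ulam theorem $W$ has a set without the Baire
property. The consistency of LM with such a set is due to Shelah
\cite{shelah85}; see Friedman and Schrittesser \cite{fs} for a projective
version.
\end{remark}

In $W$ the least $\xi$ for which $\lus(\xi)$ holds is $2$, and under the axiom
of choice it is $1$. Every other value is also possible.

\begin{theorem}\label{rank}
Suppose $\ka$ is inaccessible in $L$ and $2\leq\xi<\ka$. Then some generic
extension of $L$ has an inner model of ZF+DC in which $\om_1=\ka$,
$\lus(\xi)$ holds, and $\lus(\eta)$ fails for all $1\leq\eta<\xi$.
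\end{theorem}

After collapsing $\xi$ we may assume that it is countable in $V=L[z]$. We keep
the notation $P_{\be\ga}$, $G$, $M_\ga$, and $N$. For $\xi=2$ the sets will be
the classes of Cohen reals modulo finite changes, and that case is a routine
symmetry argument. For larger $\xi$ we replace the ideal of finite sets by an
ideal which sets of lower rank cannot tell apart from its dual filter
$\ideal^*=\{I\sm a\st a\in\ideal\}$. The ideals below are versions of the
iterated Fr\'echet ideals of Kat\v etov \cite{katetov}. The use of inductive
limits, and the connection with separation from the dual filter, come from
Debs and Saint Raymond \cite{dsr}.

\begin{lemma}\label{ideals}
There are a countably infinite set $I$, an ideal $\ideal$ on $I$ containing
the finite sets, and a $\bsi{\xi}$ set $S\su\pow(I)$, all definable from
$\xi$, such that:
\begin{enumerate}
\item $\emptyset\in S$, $I\notin S$, and $a\sd b\in S$ whenever $a\in S$ and
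$b\in\ideal$;
\item for $1\leq\eta<\xi$, no $\bsi{\eta}$ subset of $\pow(I)$ contains one of
$\ideal$, $\ideal^*$ and is disjoint from the other.
\end{enumerate}
\end{lemma}
\proof
For $1\leq\al\leq\xi$ let $I_\al$ be the set of finitely supported functions
from $[1,\al)$ to $\om$. Thus $I_1$ has one point. If $1\leq\be\leq\al$, the
{\em $\be$-sections} of $a\su I_\al$ are the sets
$a_v=\{t\in I_\be\st t\cup v\in a\}$, where $v$ is a finitely supported
function from $[\be,\al)$ to $\om$. When $\al=\be+1$ we regard $v$ as a number
$n$. Put $\ideal_1=S_1=\{\emptyset\}$ and
\begin{align*}
a\in\ideal_{\al+1}&\quad\mbox{iff}\quad
a_n\in\ideal_\al\mbox{ for all but finitely many }n,\\
a\in S_{\al+1}&\quad\mbox{iff}\quad
I_\al\sm a_n\notin S_\al\mbox{ for all but finitely many }n.
\end{align*}
For limit $\al$ let $\ideal_\al=S_\al$ consist of those $a$ for which there is
$\be<\al$ such that all $\be$-sections of $a$ are in $\ideal_\be$. Induction
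on $\al\geq\be$ gives:
\begin{enumerate}
\item[$(*)$] if all $\be$-sections of $a\su I_\al$ are in $\ideal_\be$, then
$a\in\ideal_\al$.
\end{enumerate}
So a witness $\be$ in the limit case may always be increased. It follows by
induction that each $\ideal_\al$ is an ideal with $I_\al\notin\ideal_\al$, and
that $S_\al$ and $\ideal_\al$ satisfy 1. By $(*)$ with $\be=2$, the finite sets
are in $\ideal_\al$ for $\al\geq 2$.

A successor step raises the Borel rank of $\ideal_\al$ by at most two. Hence
$\ideal_\al$ is $\bsi{\al+n}$ for some finite $n$, and it is $\bsi{\al}$ when
$\al$ is a limit. If $S_\al$ is $\bsi{\al}$, then $S_{\al+1}$ is a countable
union of $\bpi{\al}$ sets. So each $S_\al$ is $\bsi{\al}$. Take $I=I_\xi$,
$\ideal=\ideal_\xi$, and $S=S_\xi$.

For 2, call $C\su 2^\om$ {\em $\al$-reducible} if some continuous
$f:2^\om\to\pow(I_\al)$ maps $C$ into $\ideal_\al^*$ and its complement into
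$\ideal_\al$. The $\al$-reducible sets form an algebra containing the clopen
sets. If $\be\leq\al$, then $\be$-reducible sets are $\al$-reducible: replace
$f(x)$ by the set all of whose $\be$-sections are $f(x)$, and use $(*)$. An
increasing union of $\al$-reducible sets $C_n$, with witnesses $f_n$, is
$(\al+1)$-reducible: put $f(x)_n=f_n(x)$. By induction on $\eta<\xi$, every
$\bsi{\eta}$ set and every $\bpi{\eta}$ set is therefore $(\eta+1)$-reducible,
and so $\xi$-reducible. If a $\bsi{\eta}$ set contained $\ideal^*$ and missed
$\ideal$, then taking preimages would show that every $\bpi{\eta}$ subset of
$2^\om$ is $\bsi{\eta}$. This contradicts the Borel hierarchy theorem. The
other case follows by applying the map $a\mapsto I\sm a$.
\qed

Let ${\rm Fn}(J,2)$ be the poset of finite partial functions from $J$ to $2$.
The next observation uses a standard argument about dense sets of Cohen
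conditions.

\begin{lemma}\label{mix}
Let $x,x'\in 2^J$ be mutually ${\rm Fn}(J,2)$-generic over a model $M'$. Then
every $w\in 2^J$ with $w(j)\in\{x(j),x'(j)\}$ for all $j$ is generic over
$M'$, whether or not $w$ lies in $M'[x,x']$.
\end{lemma}
\proof
Let $D\in M'$ be dense open and let $(p,p')$ be a pair of conditions, which we
may assume have the same domain $J_0$. Treating the finitely many
$s\in 2^{J_0}$ one after another, find $q$ with domain disjoint from $J_0$ such
that $s\cup q\in D$ for all of them. By density, $(x,x')$ extends a pair
$(p\cup q,p'\cup q)$ obtained in this way. Then $w$ extends
$(w\res J_0)\cup q$, which is in $D$.
\qed

The last lemma is the counting principle behind Stern's theorem \cite{stern}.
We include a proof using the transforms of Vaught \cite{vaught}. The point is
that the bound depends on the Borel rank and not on the size of the forcing.

\begin{lemma}\label{count}
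Let $M=M_\de$ with $\de<\ka$, and let $U\su 2^\om\times 2^\om$ have a
$\bsi{\eta}$ code in $M$. There are only countably many sets $E\su 2^\om$ with
the following property: for some poset $R\in M$ of size less than $\ka$, some
$p\in R$, and some $R$-name $\dot c\in M$ for an element of $2^\om$, the
section $U_{\dot c^g}$ equals $E$ for every $g\in N$ which is $R$-generic over
$M$ and contains $p$.
\end{lemma}
\proof
In $M$ define
$$\Phi_1=\pow(2^{<\om}),\qquad
\Phi_\al=\pow\Big(\bigcup_{1\leq\be<\al}\{\be\}\times\Phi_\be\Big)
\quad\mbox{ for }1<\al\leq\eta.$$
In $N$ let $\psi\in\Phi_1$ denote the set $\bigcup_{t\in\psi}[t]$. For $\al>1$
let $\psi\in\Phi_\al$ denote the union, over $(\be,\chi)\in\psi$, of the
complements of the sets denoted by $\chi\in\Phi_\be$. Since $\ka$ is
inaccessible in $M$, the set $\Phi_\eta$ is countable in $N$. We show that
each $E$ as above is denoted by a member of $\Phi_\eta$.

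The $R$-generic filters over $M$ form a Polish space in $N$, in which the sets
$Z_q=\{g\st q\in g\}$ are nonempty and form a base. For Borel
$D\su 2^\om\times 2^\om$ and $q\in R$ put
$$D^q=\{y\st\{g\in Z_q\st(\dot c^g,y)\in D\}\mbox{ is nonmeager}\}.$$
If $D=\bigcup_n[s_n]\times[t_n]$, then $D^q$ is the union of those $[t_n]$ for
which some $q'\leq q$ forces $s_n\su\dot c$. If $D$ is the union of the
complements of Borel sets $D_n$, then by the Baire property
$$D^q=\bigcup_n\bigcup_{q'\leq q}\big(2^\om\sm(D_n)^{q'}\big).$$
Following these two rules by recursion on the code of $U$, we obtain in $M$ a
member of $\Phi_\eta$ which denotes $U^p$. By hypothesis $U^p=E$.
\qed

We turn to the proof of Theorem \ref{rank}. Identify the set $I$ of Lemma
\ref{ideals} with $\om$ by a bijection in $V$. Split each value of $G$ as
$$G_\al(n)=2\cdot Y_\al(n)+X_\al(n),\qquad X_\al(n)\in\{0,1\}.$$
This identifies $P_{\be\ga}$ with a dense subset of
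$$R_{\be\ga}={\rm Fn}([\be,\ga)\times I,2)\times P_{\be\ga},$$
and it identifies $G$ with an $R_{0\ka}$-generic pair $(X,Y)$. We regard each
$X_\al$ as a subset of $I$. Put
$$B_\al=\{a\su I\st a\sd X_\al\in S\}.$$
This is a $\bsi{\xi}$ set, and it is unchanged if $X_\al$ is altered on a
member of $\ideal$. From now on let $A=\{(\al,a)\st a\in B_\al\}$. Our model is
$L(\reals,A)$.

First we check that the sets $B_\al$ are distinct. Let $\Gamma$ be the group,
under $\sd$, of those $b\su I$ for which $a\mapsto a\sd b$ maps $S$ onto itself.
It contains the finite sets but not $I$, so it contains no cofinite set.
Suppose $\al\neq\be$ and $B_\al=B_\be$. Then $X_\al\sd X_\be\in\Gamma$, and
some condition extended by $(X,Y)$ forces this. Take a cofinite $b$ such that
this condition says nothing about $X_\al$ on $b$. Replacing $X_\al$ by
$X_\al\sd b$ gives another generic pair which extends the condition and
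generates $N$. Hence $b\in\Gamma$, a contradiction. So $\lus(\xi)$ holds in
$L(\reals,A)$.

Now let $1\leq\eta<\xi$, and suppose we are given an $\om_1$-sequence of
$\bsi{\eta}$ sets in $L(\reals,A)$. Fix a set $U\su 2^\om\times 2^\om$ which
is universal $\bsi{\eta}$ in $N$. By (F4) there is $\de<\ka$ such that
$M=M_\de$ contains a $\bsi{\eta}$ code for $U$, and every term of the sequence
is definable in $N$ from $A$ and a parameter in $M$. Let
$$E=\{y\st N\models\varphi(y,u,A)\},\qquad u\in M,$$
be one of the terms. We show that $E$ has the property in Lemma \ref{count}.
The sequence then has only countably many distinct terms.

Let $\dot A\in M$ be the $R_{\de\ka}$-name whose value at a generic pair
$(x,h)$ is defined as $A$ was, but from $(X\res\de)\cat x$. Since $E$ is a
section of $U$, there are $\ga\in(\de,\ka)$, an $R_{\de\ga}$-name $\dot c\in M$
for an element of $2^\om$, and a condition $p\in R_{\de\ga}$ extended by
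$(X,Y)$, such that $p$ forces in $R_{\de\ka}$ that
\begin{equation}\label{forced}
U_{\dot c}=\{y\st\varphi(y,u,\dot A)\}.
\end{equation}
Let $Z$ be the set of all pairs $(x,h)\in N$ which are $R_{\de\ga}$-generic
over $M$ and extend $p$. For $(x,h)\in Z$ let $c(x,h)$ be the value of $\dot c$,
and put $E(x,h)=U_{c(x,h)}$. One of these sets is $E$. We must show that they
are all equal.

\medskip\noindent
Claim. If $(x,h),(x',h')\in Z$ and $x_\al\sd x'_\al\in\ideal$ for all
$\al\in[\de,\ga)$, then $E(x,h)=E(x',h')$.

\medskip
Choose $\theta\geq\ga$ so that both pairs lie in $M_\theta$. By (F3) there are
$k$ and $k'$, $P_{\ga,\theta+1}$-generic over $M[x,h]$ and $M[x',h']$
respectively, with
$$M[x,h][k]=M_{\theta+1}=M[x',h'][k'].$$
Let $Y^*$ be the part of $Y$ above $\theta$. Let $X^*$ be the part of $X$ above
$\theta$, reindexed in increasing order by $[\ga,\ka)$. Then
$$(x\cat X^*,\;h\cat k\cat Y^*)\quad\mbox{ and }\quad
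(x'\cat X^*,\;h'\cat k'\cat Y^*)$$
are both $R_{\de\ka}$-generic over $M$, both extend $p$, and both generate $N$.
They give $\dot A$ the same value, although this value need not be $A$. The
Claim follows from (\ref{forced}).

\medskip
Next suppose that $(x,h),(x',h')\in Z$ are mutually generic over $M$. For
$a\su I$ define $w^a$ by
$$w^a_\al=(x_\al\sm a)\cup(x'_\al\cap a),\qquad\de\leq\al<\ga.$$
By Lemma \ref{mix}, applied over $M[h]$, the pair $(w^a,h)$ is generic over $M$
for every $a\su I$. It extends $p$, since $x$ and $x'$ both extend the first
coordinate of $p$. So $(w^a,h)\in Z$. Each digit of $c(w^a,h)$ is decided by a
finite condition, so $a\mapsto c(w^a,h)$ is continuous on all of $\pow(I)$. By
the Claim,
$$E(w^a,h)=E(x,h)\mbox{ for }a\in\ideal,\qquad
E(w^a,h)=E(x',h')\mbox{ for }a\in\ideal^*.$$
If $y$ belonged to exactly one of $E(x,h)$ and $E(x',h')$, then
$$\{a\su I\st(c(w^a,h),y)\in U\}$$
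would be a $\bsi{\eta}$ set containing one of $\ideal$, $\ideal^*$ and missing
the other. This is impossible by Lemma \ref{ideals}. So $E(x,h)=E(x',h')$.

Finally, any two members of $Z$ lie in some $M_\theta$. By (F1) there is a
third member of $Z$ which is generic over $M_\theta$, and hence mutually
generic with each of them. So $E(x,h)=E$ for all $(x,h)\in Z$, as required.
\qed

\begin{remark}
The inaccessible cardinal is needed for both theorems. Under ZF+DC the
cardinal $\om_1$ is regular, and if $\lus(1)$ fails it is also a limit
cardinal in $L$ (Specker \cite{specker}).
\end{remark}

The proof of Theorem \ref{measure} depends on the fact that the random reals
over $M_\de$ contain compact sets of nearly full measure. There is no such
fact for Cohen reals and category.

\begin{question}
Is $\lus(2)$ consistent with ZF+DC+LM together with the Baire property for all
sets of reals?
\end{question}

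\begin{question}
Is ZF+DC+LM consistent with $\lus(3)$ and the failure of $\lus(2)$?
\end{question}

\end{document}
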